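# Uniqueness First: A Short Metatheory for the Multiverse

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Multiverse Type Theory (MuTT) of Maillard, Margulies, Sozeau, Tabareau and Tanter is parametrized by sorts, constants and rewrite rules. Its main theorem states that every valid parametrization enjoys canonicity, consistency and decidable type checking. We give a simpler proof. We first show that typed normal forms are unique, using only the Church–Rosser property of an untyped calculus. Their existence then follows from one unary predicate on terms up to conversion, whose fundamental lemma has no case for any equation. The proof covers indexed inductive types, recursive negative types, eliminators on universes and isolated sorts.

## 1 Introduction

A proof assistant is trusted because of theorems about its type theory: closed programs have values, falsity has no proof, and proofs can be checked. An extensible proof assistant needs these theorems for all its extensions at once. Maillard et al. [2021] obtain them for MuTT by extending the logical relation of Abel et al. [2018]. Their proof defines a relation for each judgment by induction-recursion, with a coinductive clause for negative types. It establishes irrelevance, symmetry, transitivity and closure under anti-reduction. It then replays the fundamental lemma for an algorithmic conversion.

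Much of this machinery answers a single difficulty. The computable inhabitants of $\Pi(x:X).Y$ are defined from $X$ and $Y$, and must not change when the product is replaced by a convertible one. This calls for injectivity of $\Pi$. With typed conversion and $\eta$, injectivity is usually an *output* of the logical relation, which therefore has to track equations as well as terms.

Can enough injectivity be obtained beforehand? We show that it can. It is needed only for types whose components have normal forms, and for those it follows from uniqueness of normal forms. Uniqueness, in turn, needs injectivity only for *untyped* conversion, where it follows from confluence.

**Contributions.**

- In §3 we prove that convertible normal forms are identical, annotations included. The argument assumes neither normalization, subject reduction nor typed injectivity.
- In §4 we prove normalization with a unary predicate that is closed under conversion by construction, and deduce the three theorems. There is no binary relation, typed reduction, coinduction or algorithmic conversion.

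Beyond the structural properties of typing, we import only textbook facts about untyped rewriting. The theory is recalled in §2, where we also spell out its implicit level conditions and correct two printed side conditions. Finally, §5 discusses related work and §6 concludes.

## 2 MuTT and Its Metatheoretical Properties

### 2.1 Syntax and Typing

A parametrization consists of a signature $\Sigma$ and a set of sorts. One sort is $\mathsf{ty}$, and some of the others are marked *isolated*. Maillard et al. leave universe levels implicit. We restore them on every symbol, pairing a sort and a level into a *grade* $\alpha=(s,i)$. Terms are

$$t,A ::= x \mid \lambda(x:^\alpha A).t \mid t\,u \mid \Pi_{\alpha\beta}(x:A).B \mid U_\alpha \mid c(\bar t) \mid d(\bar t;u),$$

where $c$ is an inert constant and $d$ an active one.

A type of grade $\alpha$ is a term of $U_\alpha$. Judgments record grades, so a type always comes with its grade, which we often omit. The universe $U_{(s,i)}$ has grade $(\mathsf{ty},i+1)$. If $A$ and $B$ have grades $\alpha$ and $\beta$, then $\Pi_{\alpha\beta}(x:A).B$ has the sort of $\beta$ and the larger of the two levels.

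Variables, abstraction, application and the conversion rule are standard. A constant applied to an instance of its telescope has its declared codomain, instantiated. Conversion $\equiv$ is the typed congruence generated by $\beta$, $\eta$ for functions, and the rewrite rules. We write $\Gamma'\supseteq\Gamma$ when $\Gamma$ is a prefix of the well-formed context $\Gamma'$.

A *head* $h$ is an inert constant, a universe, or some $\Pi_{\alpha\beta}$. It has an argument telescope $\mathrm{tel}(h)$ and a codomain $\mathrm{cod}(h)$. For $\Pi_{\alpha\beta}$ the telescope is $(X:U_\alpha,\ F:X\to U_\beta)$, and $\Pi_{\alpha\beta}(X,F)$ abbreviates $\Pi_{\alpha\beta}(y:X).F\,y$.

### 2.2 Well-formed Signatures

A signature is a finite list of declarations, each standing for all its instances at sorts and levels. An expression is *earlier* if it is well typed in the part of the list preceding the declaration at hand.

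**Definition 1 (Declarations).** There are four kinds.

- A *positive type* $K$ has earlier parameters and a list of constructors. A constructor $c$ has earlier parameters, recursive arguments of types $K(\theta_i)$, and codomain $K(u_c)$. Here $\theta_i$ and $u_c$ are earlier instances of $\mathrm{params}(K)$ over $\mathrm{params}(c)$.
- A *negative type* $K$ has earlier parameters $\bar x$ and observations $d_i(\bar x;z)$, where $z:K(\bar x)$. The type of $d_i$ is an earlier type, or is $K(\theta_i)$ with $\theta_i$ earlier, in which case $d_i$ is *recursive*. It may depend on $\bar x$ and on the results of preceding non-recursive observations.
- An *eliminator* $d$ has earlier parameters, domain and codomain, and rules for earlier heads. Its domain is a universe or a positive type $K(u_d)$.
- A *builder* $c$ of an earlier negative type $K$ has an earlier telescope, a codomain $K(u_c)$ with $u_c$ earlier, and rules for the observations of $K$.

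**Definition 2 (Rewrite rules).** For each pair $(d,h)$ there is at most one rule
$$d(\bar x;h(\bar y))\leadsto e .$$
The variables $\bar x:\mathrm{params}(d)$ and $\bar y:\mathrm{tel}(h)$ are distinct and form a context $\Delta_{\rm lin}$. The rule comes with an earlier context $\Delta$ on some of these variables, and an earlier renaming $\Delta\vdash\sigma:\Delta_{\rm lin}$ that fixes them. For rules on universes, $\sigma$ is the identity. Over $\Delta$, the term $e$ has the type of $d(\bar x;h(\bar y))[\sigma]$, in the following way.

- For a builder, $e$ is an earlier term. The conversion of its type to the required one may use the builder's preceding rules.
- For an eliminator, $e$ is obtained from an earlier term $r$ by substituting well-typed *recursive calls* for variables. A call is $d'(\theta;z[\sigma])$, where $d'$ is an instance of the declaration of $d$ and $\theta$ is earlier. Here $z$ is a recursive argument of the constructor $h$, or an argument of the type former $h$ whose declared type is a universe. When $h(\bar y)=\Pi(X,F)$, a call may also be $\lambda(y:X).d'(\theta;F\,y)$.

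The rule applies to every instance $\rho=(\bar t,\bar p)$ of $\Delta_{\rm lin}$ whose left-hand side is well typed. We say that $\rho$ *matches* if $\mathrm{cod}(h)[\bar p]$ and $\mathrm{dom}(d)[\bar t]$ have the same head and convertible arguments. Rules must be *linearizable*: over any prefix of $\Sigma$ containing the rule, every matching $\rho$ satisfies $\rho(x)\equiv\rho(\sigma x)$ for all variables $x$.

Call a type *isolated* if its sort is isolated, or if it is convertible to a universe of an isolated sort.

**Definition 3 (Valid parametrization).** We require the following.

- *Isolation.* If $\mathrm{dom}(d)$ is isolated, so is $\mathrm{cod}(d)$.
- *Progress.* Otherwise, $d$ has a rule for every head whose codomain has the same head as $\mathrm{dom}(d)$.
- *Predicativity.* Let $K$ have level $\ell$, and call types of level at most $\ell$ *small*.
  - (P1) The non-recursive observations of $K$ have small types. Each parameter of a constructor $c$ of $K$ has a small type or is *forced*, that is, is a component of $u_c$.
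  - (P2) Suppose $K$ is *inspected*, that is, is the head $h$ of some rule. Then each parameter of $K$ has a small type or is a *family*. This means that its type is $\Pi(\Theta).U_\beta$, with $\Theta$ a telescope of small types and $\beta$ of level $\ell$.

**Comparison with the printed definitions.** Three points need comment.

1. *Levels.* The source assumes predicativity without stating conditions. (P1) is the usual one, and it leaves parameters and indices unrestricted. Something like (P2) is unavoidable. Suppose $K:(U\to U)\to U$ and $d(K(F))\leadsto F$, and put $\omega=\lambda(X:U).d(X)\,X$. The closed type $\omega\,K(\omega)$ only loops, which contradicts canonicity. Every example of the source admits levels satisfying (P1) and (P2).
2. *Progress.* The printed condition omits universes from the heads of $U_{(\mathsf{ty},i+1)}$. An eliminator from that universe to the booleans would then be stuck on $U_{(\mathsf{ty},i)}$, again contradicting canonicity. We count universes as heads.
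3. *Linearizability.* The printed implication concerns only the variables of $\Delta_{\rm lin}$ themselves, and is vacuous already for lists. We state it for all instances, which is how the source explains and uses it. Likewise, we read determinism as equality of whole reducts, recursive calls included.

### 2.3 Metatheoretical Properties

Fix a valid parametrization. For Theorem 3 it must of course be given effectively.

**Theorem 1 (Canonicity).** *Every closed type of sort $\mathsf{ty}$ is convertible to a universe, a product, or some $K(\bar a)$. Every closed term of a positive type $K(\bar a)$ of sort $\mathsf{ty}$ is convertible to an application of a constructor of $K$.*

**Theorem 2 (Consistency).** *A positive type of sort $\mathsf{ty}$ without constructors has no closed inhabitant.*

**Theorem 3 (Decidability).** *Conversion is decidable between well-formed types, and between terms of a common type. Given a well-formed type $\Gamma\vdash A$ and any term $t$, it is decidable whether $\Gamma\vdash t:A$.*

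## 3 Normal Forms

### 3.1 Guarded Rules

We give every inference rule extra premises, called *guards*. They say that the contexts and types it mentions are well formed, including the domain and codomain of a product, and that both sides of its equations are well typed.

The usual inductions on derivations then give weakening, substitution, context conversion, inversion of typing, and convertibility of a term's instances under convertible substitutions (compare Harper and Pfenning [2005]). None of them involves injectivity. By these properties all guards are redundant, except the typing of the right-hand side of a rewrite rule.

Lemma 14 removes that last guard. Until then, judgments are guarded, and neither progress nor isolation is used. The argument up to that lemma is an induction on the length of $\Sigma$, counting each rule of a builder as a separate item. We may thus assume Lemma 14 for proper prefixes, so that the typing conditions of Definitions 1 and 2 hold with guards.

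### 3.2 Erasure

Consider the untyped $\lambda$-calculus with a function symbol of fixed arity for each head and each active constant. The erasure $|t|$ is given by
$$|\lambda(x:A).t|=\lambda x.|t|,\qquad |\Pi_{\alpha\beta}(x:A).B|=\Pi_{\alpha\beta}(|A|,\lambda x.|B|),$$
and is homomorphic elsewhere. Equip this calculus with $\beta$, $\eta$ and the set $R$ of rules $d(\bar x;h(\bar y))\to|e|$. Write $\approx$ for the resulting conversion, and $t\approx u$ for $|t|\approx|u|$. By induction on derivations, with or without guards,
$$t\equiv u\quad\text{implies}\quad t\approx u .$$

The *stuck* untyped terms are generated by
$$N::=x\mid N\,M\mid d(\bar M;N)\mid d(\bar M;h(\bar M')),$$
where the last form requires that $(d,h)$ has no rule. A term is *rigid* if it is stuck or has the form $h(\bar M)$.

**Lemma 4 (Rigidity).** *Rigid terms related by $\approx$ have the same outermost constructor, and their immediate subterms are related by $\approx$.*

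*Proof.* The rules of $\beta R$ are left-linear and do not overlap. They form an orthogonal combinatory reduction system, and such systems are confluent [Klop et al. 1993]. The relation $\to_\eta$ is confluent as well.

Suppose $N\leftarrow_\eta M\to_{\beta R}P$. Then $N$ and $P$ can be joined by at most one $\beta R$-step from $N$ and some $\eta$-steps from $P$. Indeed, the two overlaps $(\lambda x.M\,x)\,M'$ and $\lambda x.(\lambda y.M)\,x$ give $N=P$. In all other cases the redexes are disjoint, or one lies in a schematic argument of the other. The outer one then survives, by left-linearity and because reduction creates no free variables. By the Hindley–Rosen lemmas [Barendregt 1984, §3.3], this commutation property makes $\beta\eta R$ confluent.

Finally, stuck terms reduce only to stuck terms, and rigid terms never reduce at the root. Taking a common reduct proves the claim. ∎

### 3.3 Uniqueness

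**Definition 4 (Normal forms).** In each context, the sets $\mathrm{Ne}(A)$ of *neutral* terms and $\mathrm{Nf}(A)$ of *normal* terms of type $A$ are generated by conversion of $A$ and the following clauses.

- A variable is neutral at its declared type.
- $n\,v\in\mathrm{Ne}(Y[v])$ if $n\in\mathrm{Ne}(\Pi(x:X).Y)$ and $v\in\mathrm{Nf}(X)$.
- $d(\bar v;w)$ is neutral if its arguments are normal, and $w$ is neutral or has a head for which $d$ has no rule.
- $\mathrm{Ne}(A)\subseteq\mathrm{Nf}(A)$ if $A$ is a universe, some $K(\bar a)$, or neutral.
- $\lambda(x:X).v\in\mathrm{Nf}(\Pi(x:X).Y)$ if $X$ is normal and $v\in\mathrm{Nf}(Y)$.
- Universes are normal. So are products and applied inert constants with normal components.

Arguments of constants are required to be normal at their declared types, instantiated. Neutral terms have stuck erasures. Note that the annotation of a normal abstraction is both normal and the domain of its type.

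**Lemma 5 (Uniqueness).** *In any context:*

1. *If $n\in\mathrm{Ne}(A)$, $n'\in\mathrm{Ne}(A')$ and $n\approx n'$, then $n=n'$ and $A\approx A'$.*
2. *If $v\in\mathrm{Nf}(A)$, $v'\in\mathrm{Nf}(A')$, $A\approx A'$ and $v\approx v'$, then $v=v'$.*

*Proof.* We use induction on the size of the first term, proving (1) before (2). Conversions of $A$ and $A'$ do not affect $\approx$ and can be ignored.

(1) By Lemma 4, $n$ and $n'$ have the same form. The case of variables is immediate. For $m\,v$ and $m'\,v'$, induction gives $m=m'$ and $\Pi(x:X).Y\approx\Pi(x:X').Y'$ for their types. Lemma 4 gives $X\approx X'$ and $Y\approx Y'$. Hence $v=v'$ by (2), and $Y[v]\approx Y'[v']$. For an active constant, apply (2) to the arguments from left to right. Once the preceding arguments coincide, so do the types of the next ones, and finally the result types.

(2) By Lemma 4, a normal form is an abstraction exactly when its type is related by $\approx$ to a product. So either both terms are abstractions or neither is.

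Let $\lambda(x:X).b$ and $\lambda(x:X').b'$ have types $\Pi(x:X).Y\approx\Pi(x:X').Y'$. The two products have the same subscripts, $X\approx X'$ and $Y\approx Y'$. Since $X$ and $X'$ are normal in the same universe, induction gives $X=X'$. The bodies now live in the same context. Applying both erasures to $x$ gives $b\approx b'$, so $b=b'$.

Otherwise both erasures are rigid. Neutral terms are handled by (1). In the remaining case the heads agree, and we compare components from left to right as before. ∎

Call a typed term *normalizable* if it is convertible to a normal form of its type.

**Corollary 6.** *A normalizable term $t$ has a unique normal form $\mathrm{nf}(t)$, which is unchanged by conversion and by extension of the context. Normalizable terms of the same type that are related by $\approx$ are convertible. The same holds, from left to right, for instances of a telescope.* ∎

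In particular, if their components are normalizable, the normal forms of $\Pi(x:X).Y$ and $c(\bar a)$ are computed componentwise. This is all the injectivity that the logical predicate needs.

## 4 Metatheory of MuTT

### 4.1 Logical Predicate

Both kinds of type constants are treated by flattening an inhabitant into the list of its non-recursive contents. This operation is purely syntactic.

**Definition 5 (Field list).** Let $t:K(\bar a)$ be normalizable. Its *field list at $\bar a$* is a finite list of typed terms, defined inductively.

- If $\mathrm{nf}(t)$ is neutral, the list is empty.
- Suppose $K$ is positive, $\mathrm{nf}(t)=c(\bar p,\bar w)$ and $u_c[\bar p]\equiv\bar a$. The list consists of the unforced $p_j$, followed by the field list of each $w_i$ at $\theta_i[\bar p]$.
- Suppose $K$ is negative and $\mathrm{nf}(t)$ is not neutral. The list consists of the non-recursive observations $d_i(\bar a;t)$, followed by the field list of each recursive observation at the corresponding instance of $\theta_i$.

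A term need not have a field list. By Corollary 6, an existing list is unique, depends on $t$ and $\bar a$ only up to conversion, and is preserved by extension of the context. By (P1), its entries have small types.

We now build a class of *good* types in context. For each good $A$ in $\Gamma$ we also build a set $[\![A]\!]_\Gamma$ of terms of type $A$. A term $t:A$ is *computable* if $A$ is good and $t\in[\![A]\!]_\Gamma$. A list of typed terms, such as an instance of a telescope, is

- *computable* if all its entries are;
- *refuted* if some entry has a good type but is not computable;
- *settled* if it is computable or refuted.

The sets $[\![A]\!]_\Gamma$ are never revised, so a settled list keeps its status.

**Definition 6 (Logical predicate).** The construction runs in rounds $\ell=0,1,2,\dots$, each a transfinite sequence of stages. At each stage of round $\ell$, all *ready* types of level $\ell$ that are not yet good become good. The round ends when none remains, which must happen because types form a set.

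Only normalizable types can be ready. Readiness of $A$ in $\Gamma$, and the set it receives, depend on $\mathrm{nf}(A)$.

- *Neutral.* The type is ready, and receives its normalizable terms.
- $U_\beta$. The type is ready, and receives the good types of grade $\beta$. The round for these is already over.
- $\Pi(x:X).Y$. The type is ready if $X$ is good, and $Y[u]$ is good for every computable $u:X$ in every $\Gamma'\supseteq\Gamma$. It receives the terms $f$ such that all these $f\,u$ are computable.
- $K(\bar a)$. The type is ready if every field list at $\bar a$, in every $\Gamma'\supseteq\Gamma$, is settled, and if (F) below holds when $K$ is inspected. It receives the terms having a computable field list at $\bar a$.

> (F) Each $a_k$ of small type is computable. For each family $a_k:\Pi(\Theta).U_\beta$, every instance $\bar b$ of $\Theta$ in every $\Gamma'\supseteq\Gamma$ is settled, and $a_k\,\bar b$ is good if $\bar b$ is computable.

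The *rank* of a good type is the round and stage at which it became good, ordered lexicographically.

**Lemma 7 (Closure).** *At every stage:*

1. *Goodness and computability are preserved by conversion and by extension of the context.*
2. *Computable terms are normalizable.*
3. *Neutral terms of good type are computable.*

*Proof.* We use induction on stages. By (1) at the preceding stages, the clause of a ready type consults only sets that are already fixed. So the type stays ready, and its clause defines the same set at all later stages.

For (1), the clauses depend only on conversion classes. Readiness passes from $\Gamma$ to $\Gamma'$, and each clause for $\Gamma$ implies the one for $\Gamma'$. This follows from the quantification over extensions and the induction hypothesis.

Claims (2) and (3) are immediate for neutral types and for $K(\bar a)$. They hold for universes because good types are normalizable and neutral types are ready.

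Consider a product with normal form $\Pi(x:X).Y$. If $f$ is computable, then so is $f\,x$ in $\Gamma,x:X$, by (3) for $X$. Hence $f\equiv\lambda(x:X).\mathrm{nf}(f\,x)$, by (2) for $Y$ and $\eta$. If $n$ is neutral and $u$ is computable, then $n\,u$ is convertible to the neutral term $n\,\mathrm{nf}(u)$, and so is computable. ∎

From now on, "good" refers to the completed construction unless a stage is specified. A type of level at most $\ell$ is good exactly when it is so at the end of round $\ell$. We use Lemma 7(1) silently.

**Lemma 8 (Products).** *Suppose $X$ is good in $\Gamma$, and $Y[u]$ is good for all computable $u:X$ in all $\Gamma'\supseteq\Gamma$. Then $\Pi(x:X).Y$ is good, and its rank exceeds those of $X$ and of these $Y[u]$. A term $f$ of this type is computable exactly when all these $f\,u$ are.*

*Proof.* Taking $u=x$ shows that $Y$ is normalizable. So the product has normal form $\Pi(x:\mathrm{nf}\,X).\mathrm{nf}\,Y$. Its components have level at most its own level $\ell$. It is therefore ready at the end of round $\ell$, and hence good. The rest is Definition 6. ∎

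### 4.2 Fundamental Lemma

Call a prefix of $\Sigma$ *sound* if each of its constants yields a computable term when applied to computable arguments. Computability always refers to the whole of $\Sigma$.

**Lemma 9.** *If $\Theta\vdash t:A$ is derivable in a sound prefix, and $\rho$ is a computable instance of $\Theta$, then $t[\rho]:A[\rho]$ is computable.*

*Proof.* We use induction on the typing derivation. Variables and weakening are immediate, universes are good, and constants are covered by soundness. The conversion rule is Lemma 7(1), and the derivation of its equation is not inspected.

In the three rules for $\Pi(x:X).Y$, the premises include that $X$ and $Y$ are types. The induction hypothesis, at $\rho$ and at $(\rho,u)$, provides the assumptions of Lemma 8. That lemma gives formation and application. It also gives abstraction, since $(\lambda(x:X).b)[\rho]\,u\equiv b[\rho,u]$. ∎

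In the next two lemmas, the prefix preceding the relevant declaration is assumed sound. By Lemma 9, *earlier expressions preserve computability*.

**Lemma 10 (Type constants).** *Let $K$ have level $\ell$, and let $\bar a$ be an instance of its parameters.*

1. *If $K$ is inspected, then (F) holds at the end of round $\ell$ exactly when $\bar a$ is computable.*
2. *If $\bar a$ is computable, then $K(\bar a)$ is good.*
3. *Let $\bar a$ be computable, and let $t:K(\bar a)$ have a non-neutral normal form.*
   - *For positive $K$, the term $t$ is computable exactly when $\mathrm{nf}(t)=c(\bar p,\bar w)$ with $(\bar p,\bar w)$ computable and $u_c[\bar p]\equiv\bar a$.*
   - *For negative $K$, it is computable exactly when all the $d_i(\bar a;t)$ are.*

*Proof.* (1) Proceed from left to right, assuming the components before $a_k$ computable. If $a_k$ has a small type, there is nothing to prove. Let $a_k$ be a family. The types of $\Theta$ are earlier, so the first non-computable entry of any $\bar b$ has a good type. These types are small, so $\bar b$ is settled by the end of round $\ell$. By Lemma 8, iterated, $a_k$ is computable exactly when $a_k\,\bar b$ is good for all computable $\bar b$ in all extensions.

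(2) Let $L$ be the field list at $\bar a$ of a term with non-neutral normal form. We first show:

> (∗) If $L$ is not refuted, then the parameters $\bar p$ (positive case) or the non-recursive observations (negative case) are computable. Hence so are the instances of the $\theta_i$.

Go through these terms from left to right. If the preceding ones are computable, the type of the next one is good, being an instance of an earlier type. If that term is an entry of $L$, it is computable because $L$ is not refuted. Otherwise it is a forced parameter, and $u_c[\bar p]\equiv\bar a$ makes it convertible to a component of $\bar a$. The two types are convertible by inversion of the typing of $u_c$. So it is computable in this case too.

Induction on Definition 5, for all computable $\bar a$ at once, now shows that every field list at $\bar a$ is settled. Indeed, if $L$ is not refuted, (∗) lets us apply the induction hypothesis to its recursive sublists, which must then be computable. All entries have small types, so $L$ is settled by the end of round $\ell$. This holds in every extension of the context. Together with (1), it shows that $K(\bar a)$, whose normal form is $K(\mathrm{nf}\,\bar a)$, is ready at the end of that round. So it is good.

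(3) Whenever $\bar b$ is computable, (2) shows that the computable terms of $K(\bar b)$ are those with a computable field list at $\bar b$. On either side of each claimed equivalence, the instances of the $\theta_i$ are computable: by (∗) on the left, and because the $\theta_i$ are earlier on the right. Both equivalences are then Definition 5 unfolded once, with (∗) supplying the forced parameters. ∎

**Lemma 11 (Rules).** *Let $\rho=(\bar t,\bar p)$ be a computable matching instance of a rule, and let $\delta$ be its restriction to the variables of $\Delta$. Then $\delta$ is a computable instance of $\Delta$, and $\sigma[\delta]\equiv\rho$. Moreover $d(\bar t;h(\bar p))\equiv e[\delta]$, with both sides well typed.*

*Proof.* Linearizability gives $\sigma[\delta]\approx\rho$. Go through $\Delta$ from left to right. Let $z$ have type $T$ in $\Delta$ and $T'$ in $\Delta_{\rm lin}$. Since $\sigma$ fixes $z$, inversion gives $T\equiv T'[\sigma]$. Hence $T[\delta]\approx T'[\rho]$. Both types are good, the first because $T$ is earlier. By Corollary 6 they are convertible, so $\delta(z)=\rho(z)$ is computable at $T[\delta]$.

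Now $\sigma[\delta]$ and $\rho$ are normalizable instances of $\Delta_{\rm lin}$, so Corollary 6 gives $\sigma[\delta]\equiv\rho$. Substituting $\delta$ in the typing of $e$ shows that $e[\delta]$ has the type of the left-hand side. Thus the guard holds and the rule applies. ∎

**Theorem 12 (Fundamental lemma).** *The signature $\Sigma$ is sound.*

*Proof.* We use induction on the declarations. Say that $d(\bar t;w)$ is *blocked* if its arguments are normalizable and $\mathrm{nf}(w)$ is neutral or has a head for which $d$ has no rule. A blocked term is convertible to a neutral one, so it is computable as soon as its type is good.

*Type constants and constructors.* Type constants are covered by Lemma 10(2). For a constructor with computable arguments $(\bar p,\bar w)$, the instance $u_c[\bar p]$ is computable, and Lemma 10(3) applies.

*Observations.* Let $\bar a$ be computable. The type of $d_i(\bar a;t)$ is good once the preceding observations of $t$ are computable. This is because it is an instance of an earlier type, or is $K$ at computable arguments. Now let $t$ be computable. If $\mathrm{nf}(t)$ is neutral, its observations are blocked, and so are computable by induction on $i$. Otherwise Lemma 10(3) applies.

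*Builders.* Let $\bar p$ be computable. Then $\bar a=u_c[\bar p]$ is computable and $c(\bar p)$ is normalizable. By Lemma 10(3), it suffices to show that each $d_i(\bar a;c(\bar p))$ is computable, which we do by induction on $i$. If there is no rule, the term is blocked, and its type is good as above. If there is a rule, then $(\bar a,\bar p)$ matches. By Lemma 11 the term is convertible to $e[\delta]$, which is computable because $e$ is earlier.

*Eliminators.* Let $\bar t$ and $w$ be computable. The type of $d(\bar t;w)$ is good, since $\mathrm{cod}(d)$ is earlier. We use an inner induction, for all contexts, all $\bar t$ and all instances of the declaration. Its measure is the size of $\mathrm{nf}(w)$ if the domain is a positive type, and the rank of $w$ if the domain is a universe.

Blocked terms are computable, so assume that $d$ has a rule for the head $h$ of $\mathrm{nf}(w)$. We claim that $w\equiv h(\bar p)$, where $(\bar t,\bar p)$ is computable and matches, and that every scrutinee allowed in a recursive call has smaller measure.

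- If $h$ is a constructor, apply Lemma 10(3) at the computable instance $u_d[\bar t]$. The recursive arguments are proper subterms of $\mathrm{nf}(w)$.
- If $\mathrm{nf}(w)=\Pi(x:X).Y$, take $\bar p=(X,\lambda(x:X).Y)$. It is computable by readiness and Lemma 8. The type $X$ has smaller rank, and so does $Y[u]$ for every computable $u$ in every extension.
- If $\mathrm{nf}(w)=K(\bar p)$, then $K$ is inspected. Condition (F) held when $w$ became good, and persists, so $\bar p$ is computable by Lemma 10(1). By (P2) and (F), each argument whose declared type is a universe became good before $w$.
- If $h$ is a universe, $\bar p$ is empty.

Lemma 11 gives a computable $\delta$ with $d(\bar t;w)\equiv e[\delta]$. In each recursive call, $\theta[\delta]$ is computable because $\theta$ is earlier. So a call $d'(\theta;z[\sigma])$ is computable at $\delta$, by the inner induction. The same holds for a call $\lambda(y:X).d'(\theta;F\,y)$, by the inner induction and Lemma 8. Thus $e[\delta]$ is a computable instance of the earlier term $r$, and is computable. ∎

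### 4.3 Consequences

**Corollary 13 (Normalization).** *Every well-typed term is computable, hence normalizable. If $K(\bar a)\equiv K(\bar b)$, then $\bar a\equiv\bar b$.*

*Proof.* By induction on a context, Lemmas 9 and 7(3) show that its identity instance is computable. Apply Lemma 9 to this instance. The second claim follows from Lemma 4 and Corollary 6. ∎

**Lemma 14.** *The guarded and the original rules derive the same judgments.*

*Proof.* By §3.1, it suffices to show that the original rule for rewriting is admissible in the guarded system. Suppose $d(\bar t;h(\bar p))$ is well typed. Inversion gives $\mathrm{cod}(h)[\bar p]\equiv\mathrm{dom}(d)[\bar t]$. By Corollary 13, the instance $(\bar t,\bar p)$ matches and is computable. Lemma 11 then gives the required equation. ∎

This closes the induction of §3.1. Isolation and progress are needed only for the next lemma.

**Lemma 15.** *If $n\in\mathrm{Ne}(A)$ in the empty context, then $A$ is isolated.*

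*Proof.* We use induction on $n$, which cannot be a variable. Suppose $n=m\,v$. The type of $m$ is isolated, and by Lemma 4 it is not convertible to a universe. So its sort is isolated, and this is the sort of $A$.

Suppose $n=d(\bar v;w)$. If $w$ is neutral, its type is isolated by induction. By Lemma 4, so is $\mathrm{dom}(d)$. Otherwise the head of $w$ has no rule, although by Lemma 4 its codomain has the same head as $\mathrm{dom}(d)$. Then $\mathrm{dom}(d)$ is isolated by progress. In both cases the isolation condition shows that $A$ is isolated. ∎

*Proof of Theorems 1 and 2.* By Lemma 4, neither $U_{(\mathsf{ty},i)}$ nor a type $K(\bar a)$ of sort $\mathsf{ty}$ is isolated. The normal form of a closed inhabitant is therefore not neutral, and it is not an abstraction. So it has a head. By Lemma 4, this head is a type former in the first case, and a constructor of $K$ in the second when $K$ is positive. If $K$ has no constructor, there is no such inhabitant. ∎

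*Proof of Theorem 3.* Derivable judgments and normal forms are recursively enumerable. Given a well-typed $t$, enumerate derivations until a normal $v$ with $t\equiv v$ is found. This search terminates by Corollary 13, and it computes $\mathrm{nf}(t)$. By Corollary 6, two terms of a common type are convertible exactly when their normal forms are identical. Types are a special case.

For type checking, we recurse on $t$. We either reject it, or infer a type, with its grade, to which all types of $t$ are convertible. To check $t$ against $A$, we compare the inferred type with $A$.

- For a variable or a universe, return its declared type.
- For a product or an applied constant, check the components from left to right and return the declared result type.
- For $\lambda(x:^\alpha X).b$, check $X:U_\alpha$, infer the type $Y$ of $b$, and return $\Pi(x:X).Y$.
- For $f\,u$, infer the type of $f$ and normalize it. Reject unless the result is a product $\Pi(x:X).Y$. Check $u:X$ and return $Y[u]$.

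Correctness follows by inversion of typing. In the last case, any type $\Pi(x:X').Y'$ of $f$ has normal form $\Pi(x:\mathrm{nf}\,X').\mathrm{nf}\,Y'$, so $X'\equiv X$ and $Y'\equiv Y$. ∎

## 5 Related Work

**Logical relations.** The theorems are due to Maillard et al. [2021], whose proof follows Abel et al. [2018]. Adjedj et al. [2024] develop the same method in Coq. Our predicate uses the method of Tait [1967], in the Kripke form employed by Coquand [1991]. Its construction by stages is in the tradition of Allen [1987].

Working up to conversion, without reduction, comes from Coquand [2019]. His predicates carry data and are organized into a model of an algebraic presentation. Lemma 5 lets us use plain sets of terms and stay with the syntax of MuTT. The treatment of recursive calls is the familiar computability argument for rewriting [Blanqui 2005], and forced parameters are adapted from Brady et al. [2003].

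**Confluence.** Combining Church–Rosser with a unary predicate goes back to Martin-Löf [1972], for untyped $\beta$-conversion. Geuvers [1992] erases domain annotations to recover confluence with $\eta$. Barthe [1998] studies uniqueness of normal forms in pure type systems with $\beta\eta$-conversion.

The closest recent approach is that of Liu and Weirich [2026], for a fixed theory that also has surjective pairing. They prove untyped normalization with a unary predicate, and then use confluence in a separate syntactic proof about algorithmic conversion. We use confluence first. The predicate can then be typed and closed under conversion, and no algorithm has to be related to typed conversion afterwards.

**Injectivity.** Carneiro et al. [2026] prove typed injectivity with $\eta$, independently of normalization, using a domain model and a logical relation. Felicissimo et al. [2026] *assume* typed injectivity, and derive uniqueness of normal forms and a practical normalization algorithm for normalizable terms. Their Proposition 3.1 and Corollary 4.5 are the closest statements we know to Lemma 5. Ours needs no such assumption, which is why it can precede the logical predicate.

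## 6 Conclusion

Once normal forms are known to be unique, the metatheory of MuTT reduces to showing that they exist. This is a unary property, and its proof never examines a derivation of conversion. As a by-product, conversion between terms of a common type coincides with untyped conversion of their erasures.

The proof is carried out in classical set theory, and its decision procedure is a search that is not meant for implementation. It concerns MuTT proper. The source's theorem on combining signatures is a separate syntactic result, which we have not revisited. Nor do we treat the extensions by surjective pairing and strict propositions that the source sketches, since they would require a replacement for Lemma 4.

## References

- A. Abel, J. Öhman, A. Vezzosi. 2018. Decidability of conversion for type theory in type theory. *PACMPL* 2 (POPL).
- A. Adjedj, M. Lennon-Bertrand, K. Maillard, P.-M. Pédrot, L. Pujet. 2024. Martin-Löf à la Coq. *CPP*.
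- S. Allen. 1987. A non-type-theoretic definition of Martin-Löf's types. *LICS*.
- H. Barendregt. 1984. *The Lambda Calculus: Its Syntax and Semantics*. North-Holland.
- G. Barthe. 1998. Existence and uniqueness of normal forms in pure type systems with βη-conversion. *CSL*.
- F. Blanqui. 2005. Definitions by rewriting in the Calculus of Constructions. *MSCS* 15.
- E. Brady, C. McBride, J. McKinna. 2003. Inductive families need not store their indices. *TYPES*.
- M. Carneiro, T. Coquand, A. Frabetti Mathieu, M. Lennon-Bertrand, P.-A. Melliès, S. Weirich. 2026. Definitional inversion, without normalisation. arXiv:2607.13662.
- T. Coquand. 1991. An algorithm for testing conversion in type theory. In *Logical Frameworks*. Cambridge University Press.
- T. Coquand. 2019. Canonicity and normalization for dependent type theory. *TCS* 777.
- T. Felicissimo, M. Lennon-Bertrand, Y. Leray. 2026. From reduction-free to algorithmic normalisation in dependent type theory. arXiv:2612.35042.
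- H. Geuvers. 1992. The Church–Rosser property for βη-reduction in typed λ-calculi. *LICS*.
- R. Harper, F. Pfenning. 2005. On equivalence and canonical forms in the LF type theory. *ACM TOCL* 6.
- J. W. Klop, V. van Oostrom, F. van Raamsdonk. 1993. Combinatory reduction systems: introduction and survey. *TCS* 121.
- Y. Liu, S. Weirich. 2026. Algorithmic conversion with surjective pairing: a syntactic and untyped approach. *PACMPL* 10 (POPL).
- K. Maillard, N. Margulies, M. Sozeau, N. Tabareau, É. Tanter. 2021. The Multiverse: logical modularity for proof assistants. arXiv:2108.10259.
- P. Martin-Löf. 1972. An intuitionistic theory of types. Reprinted in *Twenty-Five Years of Constructive Type Theory*, Oxford University Press, 1998.
- W. Tait. 1967. Intensional interpretations of functionals of finite type I. *JSL* 32.
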